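\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\CAP}{\mathrm{CAP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\LG}{L^{\infty}(\G)}
\newcommand{\tensorn}{\mathbin{\overline{\otimes}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
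\DeclareMathOperator{\Img}{Im}

\begin{document}

\title[The splitting theorem for quantum semigroups]
{A short proof of the splitting theorem for quantum semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Runde and Viselter obtained a Jacobs--de~Leeuw--Glicksberg splitting
theorem for state-preserving actions of amenable, co-amenable quantum
semigroups on von Neumann algebras, under an additional assumption on the
semigroup. We derive it from two minimization arguments and Takesaki's
theorem on conditional expectations. The proof needs no quantum group
theory, and it shows that amenability, co-amenability and the additional
assumption can all be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

The splitting theorem of Jacobs, de~Leeuw and Glicksberg \cite{Ja,dLG}
separates the almost periodic part of a semigroup of Hilbert space
contractions from its weakly mixing part. When the semigroup comes from an
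action on a von Neumann algebra $N$ that preserves a faithful normal state
$\om$, one wants to split $N$ itself. Niculescu, Str\"oh and Zsid\'o
\cite{NSZ} did this for a single endomorphism: the almost periodic operators
form a von Neumann subalgebra, which is the range of an $\om$-preserving
conditional expectation. For other results on classical semigroups and
groups, see B\'atkai, Groh, Kunszenti-Kov\'acs and Schreiber \cite{BGKS} and
Bikram, Kundu and Hariharan \cite{BKH}.

Runde and Viselter \cite{RV} treated actions of a Hopf--von Neumann algebra
$\G$ that is amenable and co-amenable. They proved that the set $N^{\CAP}$ of
completely almost periodic operators is a von Neumann algebra
\cite[Theorem 4.5]{RV}. They also obtained the conditional expectation onto
it, provided that $\G$ is a locally compact quantum group or has invariant
means of a special kind \cite[Corollary 4.10]{RV}. Viselter \cite{Vi} later
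described the weakly mixing part in the quantum group case. The proof in
\cite{RV}, which is the only one known to us, first compactifies $\G$ to a
compact quantum group. It then uses the Peter--Weyl theory of that quantum
group, together with the faithfulness and the modular properties of its Haar
state. Invariance of $N^{\CAP}$ under the modular group requires two further
arguments, one by means of the antipode and the scaling group and one by
means of analytic generators.

Here we give a direct proof, valid for every $\G$. It rests on the fact
that a unique minimizer is fixed by each map that preserves the constraints
and does not increase the quantity being minimized. We apply this twice, to
the same averaging maps and the same quadratic form
$x\mapsto\om(xx^{*})$. Minimizing the form over a weakly compact set shows
that periodic vectors can be approximated by periodic operators. Minimizing
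the form plus a squared distance produces the resolvent of a rescaled modular
operator, and this gives modular invariance. The rest is matrix algebra and
Takesaki's theorem.

Several ingredients are borrowed. The averaging maps are a row version of
those in \cite[\S2]{RV}, which go back to \cite{NSZ}. Finding a fixed point
as an element of least norm is the method of Alaoglu and Birkhoff \cite{AB};
see Kov\'acs and Sz\H{u}cs \cite{KS} and K\"ummerer and Nagel \cite{KN} for
mean ergodic theorems in von Neumann algebras. The variational description
of a resolvent is familiar from Dirichlet forms \cite{BD}; compare also the
invariance criteria of Ouhabaz \cite{Ou}. Admissible co-representations and
their tensor products were studied by So{\l}tan \cite{So1}, who showed in
\cite{So2} that an invariant state forces admissibility when $N$ is finite
dimensional. For the modular behavior of spectral subspaces of ergodic
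compact quantum group actions, see Boca \cite{Bo}. As in \cite{RV}, the last
step is an appeal to Takesaki's theorem.

Notation is fixed in \S\ref{sec:prelim}, and \S\ref{sec:ergodic} contains the
two minimization arguments. In \S\ref{sec:CAP} we recall complete almost
periodicity and construct a $*$-algebra of periodic operators. The splitting
theorem (Theorem \ref{thm:main}) is deduced in \S\ref{sec:structure}.

\section{Notation and preliminaries}\label{sec:prelim}

\begin{defn}
A \emph{Hopf--von Neumann algebra}, or \emph{quantum semigroup}, $\G$
consists of a von Neumann algebra $\LG$, acting on a Hilbert space
$L^{2}(\G)$, and a unital normal $*$-homomorphism
$\Delta:\LG\to\LG\tensorn\LG$ with
$(\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta$. It \emph{acts} on a von
Neumann algebra $N$ through a unital normal $*$-homomorphism
$\alpha:N\to N\tensorn\LG$ with
$(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$.
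\end{defn}

\noindent\textbf{Standing hypothesis.} We fix an action $\alpha$ of an
arbitrary quantum semigroup $\G$ on $N$, and a faithful normal state $\om$ of
$N$ such that $(\om\otimes\id)\alpha(a)=\om(a)\one$ for all $a\in N$.

\medskip

Let $N$ act on its GNS space $\Hh$, with cyclic and separating vector
$\Omega$, and put $\Gamma(a):=a\Omega$. Since $\om$ is invariant, the formula
\begin{equation}\label{eq:U}
U(\Gamma(a)\otimes\eta):=\alpha(a)(\Omega\otimes\eta)
\qquad(a\in N,\ \eta\in L^{2}(\G))
\end{equation}
defines an isometry. It commutes with $\one\otimes\LG'$, so
$U\in B(\Hh)\tensorn\LG$. This is the implementing co-representation of
\cite[\S1]{RV}.

Write $\nabla$ and $\sigma$ for the modular operator and the modular group of
$\om$. Thus $\Gamma(N)$ is a core for $\nabla^{1/2}$, and
\[
\norm{\nabla^{1/2}\Gamma(a)}^{2}=\om(aa^{*}),\qquad
\nabla^{it}\Gamma(a)=\Gamma(\sigma_{t}(a))\qquad(a\in N,\ t\in\R).
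\]
Beyond these facts, the only part of modular theory that we need is the
following.

\begin{thm}[Takesaki {\cite{Ta1}, \cite[Theorem IX.4.2]{Ta2}}]\label{thm:Tak}
Let $B$ be a unital von Neumann subalgebra of $N$ with $\sigma_{t}(B)=B$ for
all $t\in\R$. There is exactly one $\om$-preserving conditional expectation
$E$ of $N$ onto $B$. It is normal and faithful, and
$\Gamma\circ E=P\circ\Gamma$, where $P$ is the orthogonal projection onto
$\overline{\Gamma(B)}$.
\end{thm}

Elements $x=(x_{1},\ldots,x_{n})$ of $N^{n}$ are treated as row matrices, so
that $xx^{*}=\sum_{j}x_{j}x_{j}^{*}$ and $\norm{x}^{2}=\norm{xx^{*}}$. We
apply $\alpha$ to rows entrywise, and we let $\Gamma(x)\in B(\C^{n},\Hh)$ be
the operator $e_{j}\mapsto\Gamma(x_{j})$. It is injective exactly when the
entries of $x$ are linearly independent. For $v\in M_{n}(\LG)$, set
\begin{align*}
\Hh_{v}&:=\{T\in B(\C^{n},\Hh):U(T\otimes\one)=(T\otimes\one)v\},\\
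N_{v}&:=\{x\in N^{n}:\alpha(x_{j})=\textstyle\sum_{i}x_{i}\otimes v_{ij}
\text{ for all }j\}.
\end{align*}
An element of $N\tensorn\LG$ is determined by its restriction to
$\Omega\otimes L^{2}(\G)$, because $N'\Omega$ is dense in $\Hh$. Hence
\eqref{eq:U} gives
\begin{equation}\label{eq:NH}
x\in N_{v}\iff\Gamma(x)\in\Hh_{v}.
\end{equation}

Finally, let $\theta$ be a normal state of $\LG$, let
$z\in B(\K_{1},\K_{2})\tensorn\LG$ for Hilbert spaces $\K_{1},\K_{2}$, and put
$a:=(\id\otimes\theta)(z)$. Applying $\id\otimes\theta$ to
$(z-a\otimes\one)^{*}(z-a\otimes\one)\geq0$, and doing the same for $z^{*}$,
we get the Schwarz inequalities
\begin{equation}\label{eq:Schwarz}
a^{*}a\leq(\id\otimes\theta)(z^{*}z),\qquad
aa^{*}\leq(\id\otimes\theta)(zz^{*}).
\end{equation}

\section{Ergodic theory of twisted averages}\label{sec:ergodic}

In this section $u\in M_{n}(\LG)$ is a fixed unitary. For each normal state
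$\theta$ of $\LG$, define linear maps $R_{\theta}$ on $B(\C^{n},\Hh)$ and
$r_{\theta}$ on $N^{n}$ by
\[
R_{\theta}(T):=(\id\otimes\theta)\bigl(U(T\otimes\one)u^{*}\bigr),\qquad
r_{\theta}(x):=(\id\otimes\theta)\bigl(\alpha(x)u^{*}\bigr).
\]
Here $\alpha(x)u^{*}$ is the row whose $j$th entry is
$\sum_{i}\alpha(x_{i})(\one\otimes u_{ji}^{*})$.

\begin{lem}\label{lem:R}
Let $T\in B(\C^{n},\Hh)$ and $x\in N^{n}$.
\begin{enumerate}
\item\label{R:a} We have $R_{\theta}(\Gamma(x))=\Gamma(r_{\theta}(x))$.
Moreover, $T\in\Hh_{u}$ if and only if $R_{\theta}(T)=T$ for all $\theta$.
\item\label{R:b} We have $R_{\theta}(T)^{*}R_{\theta}(T)\leq
(\id\otimes\theta)\bigl(u(T^{*}T\otimes\one)u^{*}\bigr)$. In particular,
$\norm{R_{\theta}(T)}\leq\norm{T}$.
\item\label{R:c} We have $\norm{r_{\theta}(x)}\leq\norm{x}$ and
$\om\bigl(r_{\theta}(x)r_{\theta}(x)^{*}\bigr)\leq\om(xx^{*})$.
\end{enumerate}
\end{lem}

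\begin{proof}
The first identity follows from \eqref{eq:U}. Since normal states span the
predual of $\LG$, the operator $T$ is fixed by all $R_{\theta}$ exactly when
$U(T\otimes\one)u^{*}=T\otimes\one$. This proves \ref{R:a}. For \ref{R:b},
use the first inequality in \eqref{eq:Schwarz} and $U^{*}U=\one$. The second
inequality in \eqref{eq:Schwarz} and $u^{*}u=\one$ give
$r_{\theta}(x)r_{\theta}(x)^{*}\leq(\id\otimes\theta)\alpha(xx^{*})$. Taking
norms and applying $\om$, we get \ref{R:c}.
\end{proof}

\begin{prop}\label{prop:dense}
The space $\Gamma(N_{u})$ is norm dense in $\Hh_{u}$.
\end{prop}

\begin{proof}
Given $T\in\Hh_{u}$ and $\varepsilon>0$, take $k$ so large that the set
\[
C:=\{x\in N^{n}:\norm{x}\leq k,\ \norm{\Gamma(x)-T}\leq\varepsilon\}
\]
is not empty. It is convex and compact in the weak operator topology. The
function $x\mapsto\om(xx^{*})=\sum_{j}\norm{x_{j}^{*}\Omega}^{2}$ is lower
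semicontinuous in that topology, and it is strictly convex because $\om$ is
faithful. So it has a unique minimizer $y$ in $C$. By Lemma \ref{lem:R},
each $r_{\theta}$ maps $C$ into itself and does not increase this function.
Hence $r_{\theta}(y)=y$ for all $\theta$. Thus $\Gamma(y)\in\Hh_{u}$, that
is, $y\in N_{u}$, and $\norm{\Gamma(y)-T}\leq\varepsilon$.
\end{proof}

\begin{prop}\label{prop:modular}
Suppose that $y\in N_{u}$ satisfies $\om(y_{i}y_{j}^{*})=\delta_{ij}q_{j}$,
with all $q_{j}>0$. Then the row
$\bigl(q_{j}^{-it}\sigma_{t}(y_{j})\bigr)_{j=1}^{n}$ belongs to $N_{u}$ for
every $t\in\R$.
\end{prop}

\begin{proof}
For $c\in M_{n}$ let $\psi(c):=\om(ycy^{*})=\sum_{j}q_{j}c_{jj}$. As
$y\in N_{u}$,
\[
\alpha(ycy^{*})=\sum_{i,j}y_{i}y_{j}^{*}\otimes
\bigl(u(c\otimes\one)u^{*}\bigr)_{ij}.
\]
Applying $\om\otimes\id$ yields
\begin{equation}\label{eq:psi}
\psi(c)\one=(\psi\otimes\id)\bigl(u(c\otimes\one)u^{*}\bigr).
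\end{equation}
Let $\K$ be $B(\C^{n},\Hh)$ with the Hilbert space norm
\[
\norm{T}_{\psi}^{2}:=\psi(T^{*}T)=\sum_{j}q_{j}\norm{Te_{j}}^{2}.
\]
By Lemma \ref{lem:R}\ref{R:b} and \eqref{eq:psi}, every $R_{\theta}$ is a
contraction on $\K$. Let $\Lambda$ be the positive self-adjoint operator on
$\K$ that acts as $q_{j}^{-1}\nabla$ on the $j$th component $Te_{j}$. Then
$\Gamma(N^{n})$ is a core for $\Lambda^{1/2}$, and
$\norm{\Lambda^{1/2}\Gamma(x)}_{\psi}^{2}=\om(xx^{*})$ for $x\in N^{n}$.

Fix $T\in\Hh_{u}$ and put $T_{0}:=(\one+\Lambda)^{-1}T$. For $x\in N^{n}$,
completing the square gives
\begin{equation}\label{eq:F}
F(x):=\norm{\Gamma(x)-T}_{\psi}^{2}+\om(xx^{*})
=\norm{(\one+\Lambda)^{1/2}(\Gamma(x)-T_{0})}_{\psi}^{2}+d,
\end{equation}
where $d:=\norm{T}_{\psi}^{2}-\langle T_{0},T\rangle_{\psi}$. By the core
property, there is a sequence $(x^{(k)})$ in $N^{n}$ with $F(x^{(k)})\to d$.
Since $R_{\theta}$ is a contraction on $\K$ that fixes $T$,
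Lemma \ref{lem:R}\ref{R:a},\ref{R:c} shows that
$d\leq F(r_{\theta}(x^{(k)}))\leq F(x^{(k)})$. By \eqref{eq:F}, both
$\Gamma(x^{(k)})$ and $R_{\theta}(\Gamma(x^{(k)}))$ therefore converge to
$T_{0}$. So $R_{\theta}(T_{0})=T_{0}$ for all $\theta$, that is,
$T_{0}\in\Hh_{u}$.

Thus the closed subspace $\Hh_{u}$ of $\K$ is invariant under the bounded
self-adjoint operator $(\one+\Lambda)^{-1}$. By the spectral theorem it is
invariant under $\Lambda^{it}$. Since
$\Lambda^{it}\Gamma(y)=\Gamma\bigl((q_{j}^{-it}\sigma_{t}(y_{j}))_{j}\bigr)$,
the assertion follows from \eqref{eq:NH}.
\end{proof}

\section{Completely almost periodic vectors and operators}\label{sec:CAP}

Following So{\l}tan \cite{So1}, call $v\in M_{n}(\LG)$ \emph{admissible} if
$v$ and its transpose $v^{\mathrm{t}}$ are invertible. Equivalently, $v$ and
$\overline{v}:=(v_{ij}^{*})=(v^{\mathrm{t}})^{*}$ are invertible. This
property passes to $\overline{v}$, to the summands of a block diagonal
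decomposition of $v$, and to $g^{-1}vg$ for $g\in GL_{n}(\C)$.

Let $L\subseteq\Hh$ be a subspace of dimension $n$, and choose a basis of
$L$, that is, a linear bijection $T:\C^{n}\to L$. Then $L\otimes L^{2}(\G)$
is invariant under $U$ if and only if $T\in\Hh_{v}$ for some $v$. In that
case $v$ is the matrix, in the chosen basis, of the sub-representation of
$U$ on $L$, and a change of basis replaces $v$ by $g^{-1}vg$. If the basis is
orthonormal, then $v$ is an isometry, since $U$ is. So for an orthonormal
basis, $v$ is unitary as soon as it is invertible.

\begin{defn}[{\cite[Definition 3.7]{RV}}]\label{def:CAP}
A finite-dimensional subspace of $\Hh$ is \emph{admissible} if it carries a
sub-representation of $U$ whose matrix is admissible. The closed linear span
$\Hh^{\CAP}$ of all admissible subspaces is the space of \emph{completely
almost periodic vectors}, and $N^{\CAP}:=\Gamma^{-1}(\Hh^{\CAP})$ is the
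space of \emph{completely almost periodic operators}.
\end{defn}

We also call a subspace $X\subseteq N$ admissible when $\Gamma(X)$ is, and we
denote by $\Aa$ the linear span of all admissible subspaces of $N$.

\begin{lem}\label{lem:range}
If $w\in M_{n}(\LG)$ is an admissible unitary and $T\in\Hh_{w}$, then
$\Img T$ is admissible. In particular, the entries of any $x\in N_{w}$ span
an admissible subspace of $N$.
\end{lem}

\begin{proof}
From $U(T\otimes\one)=(T\otimes\one)w$ and $U^{*}U=\one$ we get
$w^{*}(T^{*}T\otimes\one)w=T^{*}T\otimes\one$, so $w$ commutes with
$T^{*}T\otimes\one$. Hence $w=w_{1}\oplus w_{0}$ in a basis adapted to
$\C^{n}=(\ker T)^{\perp}\oplus\ker T$. The block $w_{1}$ is admissible, and
the restriction of $T$ to $(\ker T)^{\perp}$ is a bijection onto $\Img T$
that belongs to $\Hh_{w_{1}}$.
\end{proof}

\begin{prop}\label{prop:algebra}
The space $\Aa$ is a unital $*$-subalgebra of $N$.
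\end{prop}

\begin{proof}
The subspace $\C\one$ is admissible, with matrix $\one$. Let $X,Y\subseteq N$
be admissible. Choose bases $x,y$ of $X,Y$ whose images under $\Gamma$ are
orthonormal. Then $x\in N_{u}$ and $y\in N_{v}$ for admissible unitaries
$u,v$.

The row $(x_{j}^{*})_{j}$ is a basis of $X^{*}$ and belongs to
$N_{\overline{u}}$, so $X^{*}$ is admissible. The row $(x_{j}y_{l})_{(j,l)}$
belongs to $N_{w}$, where $w_{(i,k),(j,l)}:=u_{ij}v_{kl}$. In leg notation,
$w=u_{13}v_{23}$ and $\overline{w}=\overline{v}_{23}\overline{u}_{13}$. So $w$
is an admissible unitary, and $XY\subseteq\Aa$ by Lemma \ref{lem:range}.
\end{proof}

\section{The structure of
\texorpdfstring{$\Hh^{\CAP}$ and $N^{\CAP}$}{H(CAP) and N(CAP)}}
\label{sec:structure}

We can now answer Questions (A)--(C) of \cite[\S3.2]{RV} for every $\G$. The
next theorem contains Proposition 4.3(c), Theorems 4.5--4.7 and
Corollary 4.10 of that paper.

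\begin{thm}\label{thm:main}
Let a quantum semigroup $\G$ act on a von Neumann algebra $N$, preserving a
faithful normal state $\om$.
\begin{enumerate}
\item The space $N^{\CAP}$ is a von Neumann subalgebra of $N$, namely
$\Aa''$.
\item The space $\Gamma(N^{\CAP})$ is dense in $\Hh^{\CAP}$.
\item We have $\sigma_{t}(N^{\CAP})=N^{\CAP}$ for all $t\in\R$.
\item There is exactly one $\om$-preserving conditional expectation
$E^{\CAP}$ of $N$ onto $N^{\CAP}$. It is normal and faithful, and
$\Gamma\circ E^{\CAP}=P^{\CAP}\circ\Gamma$, where $P^{\CAP}$ is the
orthogonal projection onto $\Hh^{\CAP}$. Consequently,
\[
N=N^{\CAP}\oplus\{a\in N:\Gamma(a)\perp\Hh^{\CAP}\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:algebra}, $\Aa$ is strongly dense in the von Neumann
algebra $B:=\Aa''\subseteq N$. Hence
$\overline{\Gamma(B)}=\overline{\Gamma(\Aa)}\subseteq\Hh^{\CAP}$. Conversely,
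each admissible subspace of $\Hh$ is the range of some $T\in\Hh_{u}$, with
$u$ an admissible unitary. By Proposition \ref{prop:dense}, $T$ is a limit of
operators $\Gamma(x)$ with $x\in N_{u}$, and the entries of such $x$ lie in
$\Aa$ by Lemma \ref{lem:range}. Therefore
$\overline{\Gamma(B)}=\Hh^{\CAP}$.

Let $X\subseteq N$ be admissible. Choose a basis $y$ of $X$ that is
orthonormal for the inner product $(a,b)\mapsto\om(b^{*}a)$ and orthogonal
for the inner product $(a,b)\mapsto\om(ab^{*})$. Then $y\in N_{u}$ for an
admissible unitary $u$, and Proposition \ref{prop:modular} applies to $y$.
So $\sigma_{t}(X)$ is spanned by the entries of an element of $N_{u}$, and it
is admissible by Lemma \ref{lem:range}. Hence $\sigma_{t}(\Aa)=\Aa$ and
$\sigma_{t}(B)=B$ for all $t$.

Theorem \ref{thm:Tak} now provides the conditional expectation $E$ onto $B$,
with $\Gamma\circ E=P^{\CAP}\circ\Gamma$. Since $\Gamma$ is injective, for
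$a\in N$ we have
\[
a\in N^{\CAP}\iff P^{\CAP}\Gamma(a)=\Gamma(a)\iff E(a)=a\iff a\in B.
\]
Thus $N^{\CAP}=B$, and all four assertions follow.
\end{proof}

\begin{rem}
The co-multiplication has played no part in the argument. Theorem
\ref{thm:main} therefore holds for any von Neumann algebra $M$ in place of
$\LG$ and any unital normal $*$-homomorphism $\alpha:N\to N\tensorn M$ with
$(\om\otimes\id)\alpha=\om(\cdot)\one$.
\end{rem}

\begin{rem}
The compactification \cite[Theorem 3.11]{RV} and the convergence of averages
in \cite[Theorem 2.2]{RV} are neither used nor reproved here. We also do not
decide when the invariant means required in \cite[Theorem 4.7]{RV} exist,
which is \cite[Problem 4.12]{RV}. Theorem \ref{thm:main} shows that the
splitting does not depend on the answer.
\end{rem}

Proposition \ref{prop:dense} also simplifies the second description of
$\Hh^{\CAP}$ in \cite[Corollary 3.14]{RV}, by removing its recurrence
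condition. Recall that a \emph{co-representation} is an operator $v$ with
$(\id\otimes\Delta)(v)=v_{12}v_{13}$, and that $U$ and its
sub-representations are of this kind. The hypothesis below holds when $\LG$
is a finite von Neumann algebra, and also when $\G$ is a locally compact
quantum group \cite[Corollaries 4.11 and 4.12]{BDS}. In the latter case the
conclusion is an instance of the admissibility conjecture, for which see
\cite{DDS}.

\begin{cor}
Assume that all finite-dimensional isometric co-representations of $\G$ are
unitary. Then every finite-dimensional sub-representation of $U$ is
admissible. Hence $\Hh^{\CAP}$ is the closed span of all finite-dimensional
invariant subspaces of $U$.
\end{cor}

\begin{proof}
Let $u$ be the matrix of such a sub-representation in an orthonormal basis
$T$. It is isometric, hence unitary. By Proposition \ref{prop:dense} there is
$x\in N_{u}$ with $\norm{\Gamma(x)-T}<1$, so the entries of $x$ are linearly
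independent. Since $(x_{j}^{*})_{j}\in N_{\overline{u}}$, the matrix
$\overline{u}$ is that of a sub-representation of $U$ in the basis
$(\Gamma(x_{j}^{*}))_{j}$. Passing to an orthonormal basis, we see that
$\overline{u}$ is similar to an isometric co-representation, which is unitary
by assumption. So $\overline{u}$ is invertible.
\end{proof}

\end{document}
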